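# Explicit exponents for the mixing of the critical Ising model on the square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubetzky and Sly proved that Glauber dynamics for the critical Ising model in an $n\times n$ box, with no external field and any boundary condition, has inverse spectral gap at most $n^C$. We prove the bound $O(n^{12.8})$. It holds for arbitrary external fields, arbitrary subdomains and arbitrary couplings in $[0,\beta_c]$, and for entropy as well as variance. For diagonal Dobrushin boundary conditions, a different argument gives $O(n^4)$, at the critical temperature and at every other positive temperature.

## 1. Introduction

Let $\beta_c=\frac12\log(1+\sqrt2)$. On a finite graph $\Lambda$, with couplings $J_{xy}\ge0$ and field $h\in\mathbb R^\Lambda$, the Ising measure is
$$\mu(\sigma)\propto\exp\Big(\sum_{x\sim y}J_{xy}\sigma_x\sigma_y+\sum_xh_x\sigma_x\Big),\qquad \sigma\in\{\pm1\}^\Lambda .$$
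For $\Lambda\subset\mathbb Z^2$, fixed, free and mixed boundary conditions are special choices of $h$. Intervals of sites are understood to be integer intervals.

Write $\operatorname{Ent}f=\mu(f\log f)-\mu(f)\log\mu(f)$. Let $\operatorname{Ent}_x$ and $\operatorname{Var}_x$ denote entropy and variance conditional on all spins except $\sigma_x$. The heat-bath Glauber dynamics resamples each spin at rate one. Its Dirichlet form is $\mathcal E(f)=\sum_x\mu(\operatorname{Var}_xf)$, its spectral gap is $\mathrm{gap}=\inf_f\mathcal E(f)/\operatorname{Var}f$, and $t_{\rm mix}$ is its worst-case total-variation mixing time. For bounded fields, the other Glauber rates allowed in [LS] have comparable Dirichlet forms, so our gap bounds apply to them too.

### Previous results

For $J\equiv\beta_c$ and no field in the bulk, Lubetzky and Sly [LS] proved
$$cn^{7/4}\le \mathrm{gap}^{-1}\le n^C$$
in rectangles with shorter side $n$, under any boundary condition. For squares they give the exponent $C=2\log_{3/2}[2/(1-p^+)]$. Here $p^+$ is the limiting probability that the critical FK–Ising model crosses a fully wired $3:1$ rectangle in the short direction. This exponent exceeds $19.9$ (see the remark after Lemma 5). I know of no later improvement of the upper bound. Masaoka, Soejima and Watanabe [MSW] raised the lower bound on the dynamical exponent to $2$. Its numerical value is about $2.17$.

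Bauerschmidt and Dagallier [BD] proved a polynomial log-Sobolev inequality at criticality in dimensions $d\ge5$. Their argument needs a mean-field susceptibility bound, which fails in the plane.

For $\beta>\beta_c$, Ganguly and Gheissari [GG] recently proved polynomial mixing with plus boundary conditions. Their key step is a polynomial bound, with an unspecified exponent, for the *diagonal Dobrushin* boundary condition. This is plus on the north and east sides of the box and minus on the south and west sides.

### New results

**Theorem 1.** There is an absolute constant $C$ with the following property. Let $\Lambda$ be a finite subset of $\mathbb Z\times[1,n]$, or the $n\times n$ torus. For all couplings $0\le J_{xy}\le\beta_c$, all fields $h\in\mathbb R^\Lambda$ and all $f\ge0$,
$$\operatorname{Ent}f\le Cn^{12.8}\sum_{x\in\Lambda}\mu(\operatorname{Ent}_xf).\tag{1}$$
Moreover,
$$\mathrm{gap}^{-1}\le Cn^{12.8},\qquad t_{\rm mix}\le Cn^{12.8}\log(2|\Lambda|).$$

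This contains the upper bounds of [LS], with a smaller exponent. It also covers arbitrary domains and fields of mixed signs, such as every realization of the random-field model at $\beta_c$. For bounded fields, (1) gives a log-Sobolev inequality with constant $O(n^{12.8})$.

For the second result, encode a domain and its boundary condition by a function $\tau:\mathbb Z^2\to\{-1,0,1\}$ that vanishes exactly on $\Lambda$. Put $d=(1,1)$. Call $\tau$ *diagonally monotone* if
$$\tau_{x+d}\ge\tau_x\qquad\text{for all }x\in\mathbb Z^2 .$$
The diagonal Dobrushin condition on $[1,n]^2$ is of this form: outside the box, take $\tau_x=+1$ if $x_1+x_2>n$ and $\tau_x=-1$ otherwise.

**Theorem 2.** Let $\beta\ge0$ and $\Lambda\subset[1,n]^2$. For the Ising model with $J\equiv\beta$, no external field and a diagonally monotone boundary condition,
$$\mathrm{gap}^{-1}\le144\,e^{24\beta}\,n^2|\Lambda| .$$

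In the critical $n\times n$ box with diagonal Dobrushin boundary condition we therefore have
$$cn^{7/4}\le\mathrm{gap}^{-1}\le Cn^4 .$$
For every $\beta$, the bound $t_{\rm mix}\le \mathrm{gap}^{-1}\log(e/\min\mu)$ gives $t_{\rm mix}=O_\beta(n^6)$. So Theorem 2 also sharpens the Dobrushin estimate of [GG] to an explicit exponent that does not depend on the temperature.

Neither theorem reaches the conjectured exponent, and I prove the exponent $4$ only for diagonally monotone boundary conditions.

### Methods and credit

Theorem 1 uses a two-block recursion, as in [M, LS]. We replace the coupling argument of [LS] by a bound on the Birkhoff contraction coefficient between two regions, uniform in the field. This bound comes from the Ding–Song–Sun inequality, which [BD] applied to log-Sobolev inequalities in a different way. The passage from Birkhoff contraction to hypercontractivity appears in [GHT].

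Theorem 2 uses the irreversible north-east dynamics of Künsch [K] (see also [GB]), which preserves the Ising measure on a torus. With a boundary it no longer does so. Our observation is that for diagonally monotone $\tau$ the defect is an increasing function, so the FKG inequality gives the error terms a favourable sign.

## 2. Results used without proof

**(FKG)** Ferromagnetic Ising measures with arbitrary fields satisfy $\mu(\sigma\vee\sigma')\mu(\sigma\wedge\sigma')\ge\mu(\sigma)\mu(\sigma')$. So do their marginals and their conditional laws given some of the spins [KR]. Hence increasing functions are positively correlated under these laws, and $\mu(f\mid\sigma_U)$ is increasing when $f$ is.

**(Griffiths)** In zero field, spin correlations are nondecreasing in the couplings. In particular they do not decrease when vertices are identified.

**(DSS)** [DSS, Corollary 1.3] For a ferromagnetic Ising model on a finite graph and any field $h$, we have $\operatorname{Cov}_h(\sigma_u,\sigma_v)\le\langle\sigma_u\sigma_v\rangle_{h=0}$.

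**(Birkhoff)** [B] For a strictly positive matrix $P$, put
$$\Delta(P)=\max_{a,a',b,b'}\log\frac{P(a,b)P(a',b')}{P(a,b')P(a',b)} .$$
Then $\operatorname{osc}\log(P\psi)\le\tanh(\Delta(P)/4)\operatorname{osc}\log\psi$ for every positive vector $\psi$, where $\operatorname{osc}=\max-\min$. Note that $\Delta$ is unchanged by transposition and by rescaling rows or columns.

**(CS)** [CS, Theorem C and Section 6] Consider the critical FK–Ising model in discrete quadrilaterals with wired/free/wired/free sides. Use the loop-symmetric normalization: a configuration has weight $\sqrt2^{\,\#\text{closed loops}}$, and the two interfaces are not counted. Suppose the quadrilaterals converge to one that is conformally equivalent to the upper half-plane with wired arcs $(-\infty,0]$ and $[1-u,1]$. Then the probability of an open crossing between the wired sides tends to
$$p(u)=\frac{\sqrt{1-\sqrt{1-u}}}{\sqrt{1-\sqrt u}+\sqrt{1-\sqrt{1-u}}}.$$

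**(RSW)** [DHN] In the critical FK–Ising model, primal and dual crossing probabilities of rectangles of bounded aspect ratio are bounded below, uniformly in the size and the boundary condition. We need this only for the torus.

## 3. A two-block inequality uniform in the field

**Lemma 3.** Let $X,Y$ be random variables on a finite probability space, with strictly positive joint law $P$. Put $\kappa=\tanh(\Delta(P)/4)$. Then every $f\ge0$ on that space satisfies
$$\operatorname{Ent}\big(\mathbb E[f\mid X]\big)+\operatorname{Ent}\big(\mathbb E[f\mid Y]\big)\le(1+\kappa)\operatorname{Ent}f .$$

*Proof.* Fix $t>\kappa$. Choose $\varphi,\psi\ge0$ maximizing $\mathbb E[\varphi(X)\psi(Y)]$ subject to $\|\varphi(X)\|_{1+t}=\|\psi(Y)\|_{1+t}=1$. By the equality case of Hölder's inequality,
$$\varphi(X)^t\propto\mathbb E[\psi(Y)\mid X],\qquad\psi(Y)^t\propto\mathbb E[\varphi(X)\mid Y].$$
In particular both functions are strictly positive. Birkhoff's theorem gives
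$$t\operatorname{osc}\log\varphi\le\kappa\operatorname{osc}\log\psi,\qquad t\operatorname{osc}\log\psi\le\kappa\operatorname{osc}\log\varphi .$$
Since $t>\kappa$, both functions are constant. The maximum is therefore $1$.

By continuity and homogeneity we may assume $f>0$ and $\mathbb Ef=1$. The functions $\Phi=\mathbb E[f\mid X]^{1/(1+t)}$ and $\Psi=\mathbb E[f\mid Y]^{1/(1+t)}$ satisfy the constraints above, so $\mathbb E[\Phi\Psi]\le1$. The variational formula for entropy gives
$$\frac{\operatorname{Ent}(\mathbb E[f\mid X])+\operatorname{Ent}(\mathbb E[f\mid Y])}{1+t}=\mathbb E[f\log(\Phi\Psi)]\le\operatorname{Ent}f+\log\mathbb E[\Phi\Psi]\le\operatorname{Ent}f .$$
Let $t\downarrow\kappa$. ∎

Let $A,B$ be disjoint nonempty vertex sets in a finite graph $\Lambda$. Contract $A$ to a vertex $u$ and $B$ to a vertex $v$, keeping parallel edges. Define
$$\theta(A,B)=\langle\sigma_u\sigma_v\rangle<1,$$
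computed on the contracted graph with zero field and coupling $\beta_c$ on every edge.

**Proposition 4.** For all couplings in $[0,\beta_c]$, all fields and all $f\ge0$,
$$\operatorname{Ent}f\le\frac{\mu[\operatorname{Ent}(f\mid\sigma_A)]+\mu[\operatorname{Ent}(f\mid\sigma_B)]}{1-\theta(A,B)} .$$

*Proof.* Let $P(a,b)=\mu(\sigma_A=a,\sigma_B=b)$ and $L=\log P$. Write $+$ and $-$ for the constant configurations, and set
$$\Delta_0=L(+,+)+L(-,-)-L(+,-)-L(-,+).$$

*Step 1: $\Delta(P)=\Delta_0$.* By (FKG), $a\mapsto L(a,b)-L(a,b')$ is increasing whenever $b\ge b'$. Now fix arbitrary $b,b'$ and put
$$g(a)=L(a,b)-L(a,b'),\qquad H(a)=L(a,+)-L(a,-).$$
The function
$$H-g=[L(\cdot,+)-L(\cdot,b)]+[L(\cdot,b')-L(\cdot,-)]$$
is increasing. Exchanging $b$ and $b'$ shows that $H+g$ is increasing too. Thus $|g(a)-g(a')|\le H(a)-H(a')$ whenever $a\ge a'$.

For arbitrary $a,a'$, compare both with $+$, and then both with $-$:
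$$|g(a)-g(a')|\le2H(+)-H(a)-H(a'),$$
$$|g(a)-g(a')|\le H(a)+H(a')-2H(-).$$
Averaging gives $|g(a)-g(a')|\le H(+)-H(-)=\Delta_0$, which proves Step 1.

*Step 2: $\tanh(\Delta_0/4)\le\theta(A,B)$.* Condition $\mu$ to be constant on $A$ and constant on $B$. The result is a ferromagnetic Ising model on the contracted graph. In it, the law of $(\sigma_u,\sigma_v)$ is proportional to
$$\exp\big(\tfrac14\Delta_0\sigma_u\sigma_v+\lambda_1\sigma_u+\lambda_2\sigma_v\big)$$
for some real $\lambda_1,\lambda_2$. Subtract $\lambda_1$ and $\lambda_2$ from the fields at $u$ and $v$. The two spins now have mean zero and covariance $\tanh(\Delta_0/4)$. By (DSS) and (Griffiths), this covariance is at most $\theta(A,B)$.

*Step 3.* The chain rule says $\mu[\operatorname{Ent}(f\mid\sigma_A)]=\operatorname{Ent}f-\operatorname{Ent}(\mu(f\mid\sigma_A))$, and likewise for $B$. Add these two identities and apply Lemma 3. The sum is at least $(1-\theta(A,B))\operatorname{Ent}f$. ∎

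Let $\theta_{\ell,b}$ be the value of $\theta(A,B)$ when $\Lambda=[0,\ell]\times[1,b]$ and $A,B$ are its first and last columns. The same value arises in a longer rectangle of height $b$, with $A$ the columns $\le0$ and $B$ the columns $\ge\ell$, because the contracted graph is the same.

**Lemma 5.** If $b\to\infty$ and $\ell/b\to s\in(0,\infty)$, then $\theta_{\ell,b}\to\Theta(s)<1$, where
$$\frac2{1-\Theta(s)}=1+\frac{\sum_{j\in\mathbb Z}q^{j^2}}{\sum_{j\in\mathbb Z}q^{(j+1/2)^2}},\qquad q=e^{-2\pi/s}.\tag{2}$$
In particular, $2/(1-\Theta(89/170))<11.05$.

*Proof.* By the Edwards–Sokal coupling, $\theta_{\ell,b}$ is the FK probability that the two end columns are connected, when each is wired but they are not wired to each other. This measure has weight $\sqrt2^{\,\#\text{loops}}$, with the interfaces closed up around the two wired sides. The interfaces form one loop if the sides are connected and two loops otherwise. So, relative to the normalization in (CS), non-crossing configurations get an extra factor $\sqrt2$. The limit $\Theta$ therefore exists and satisfies
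$$\frac{\Theta}{1-\Theta}=\frac{p(u)}{\sqrt2\,(1-p(u))}.$$

By the Schwarz–Christoffel formula, $u=k^2$, where $K(k')/K(k)=s$, $k'=\sqrt{1-k^2}$, and $K$ is the complete elliptic integral. Write $k=\sin\alpha$ with $0<\alpha<\pi/2$. Then
$$\frac\Theta{1-\Theta}=\sqrt{\frac{1-\cos\alpha}{2(1-\sin\alpha)}}=\frac{\sin(\alpha/2)}{\cos(\alpha/2)-\sin(\alpha/2)} .$$
Thus $\Theta=\tan(\alpha/2)$. As a check, $s=1$ gives the self-dual value $\sqrt2-1=\tanh\beta_c$. It follows that
$$\frac2{1-\Theta}=1+\sqrt{\frac{1+k}{1-k}} .$$

In terms of Jacobi theta functions, $k=\vartheta_4(z)^2/\vartheta_3(z)^2$ with $z=e^{-\pi/s}$. Formula (2) now follows from the classical identities
$$\vartheta_3(z)^2+\vartheta_4(z)^2=2\vartheta_3(z^2)^2,\qquad\vartheta_3(z)^2-\vartheta_4(z)^2=2\vartheta_2(z^2)^2 .$$

For $s=89/170$ we have $3<\pi/(2s)<3.0004$. The numerator in (2) is then less than $1.0001$, and the denominator exceeds $2q^{1/4}>2e^{-3.0004}$. Since $e^{3.0004}<20.094$, the right side of (2) is less than $11.05$. ∎

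*Remark.* Monotonicity in boundary conditions gives $p^+\ge\Theta(1/3)$. By (2), $2/(1-\Theta(1/3))>56.6$. So the exponent in [LS] exceeds $2\log_{3/2}56.6>19.9$.

## 4. Proof of Theorem 1

Call $w:\Lambda\to[0,\infty)$ *admissible* for a finite graph $\Lambda$ if
$$\operatorname{Ent}f\le\sum_xw(x)\,\mu(\operatorname{Ent}_xf)$$
for all $f\ge0$, all couplings in $[0,\beta_c]$ and all fields. We use four properties.

* **Averaging.** Averages of admissible weights are admissible.
* **Restriction.** The restriction of an admissible weight to a subgraph is admissible. To see this, set all other couplings to zero and let $f$ depend only on the spins of the subgraph.
* **Gluing.** If $w_A$ and $w_B$ are admissible for $\Lambda\setminus A$ and $\Lambda\setminus B$, and are extended by zero, then $(w_A+w_B)/(1-\theta(A,B))$ is admissible for $\Lambda$. This follows from Proposition 4, because conditioning on $\sigma_A$ only changes the field on $\Lambda\setminus A$.
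* **Existence.** Every finite graph has an admissible weight. For one vertex take $w=1$. Then induct on the number of vertices, gluing with singletons $A$ and $B$.

### Squares

We run the recursion on the total weight, and recover a uniform bound by averaging over translations. Let $W(\Lambda)$ be the minimum of $\sum_xw(x)$ over admissible $w$. Put
$$r=\tfrac{20}{17},\qquad n_j=\lceil r^j\rceil,\qquad R_j=[1,n_{j+1}]\times[1,n_j].$$
For large $j$, let $A$ and $B$ consist of the first and the last $n_{j+1}-n_{j-1}$ columns of $R_j$. Both $R_j\setminus A$ and $R_j\setminus B$ are rotated copies of $R_{j-1}$. The distance between $A$ and $B$ is $\ell_j=2n_{j-1}-n_{j+1}+1$, and
$$\frac{\ell_j}{n_j}\longrightarrow\frac2r-r=\frac{89}{170}.$$
By gluing and Lemma 5, for all large $j$,
$$W(R_j)\le\frac2{1-\theta_{\ell_j,n_j}}\,W(R_{j-1})\le11.05\,W(R_{j-1}).$$
Hence $W(R_j)\le C\,(11.05)^j$.

Given $n$, take the least $j$ with $n_j\ge2n$, and let $w$ attain $W(R_j)$. For each $v\in[0,n-1]^2$, the weight $x\mapsto w(x+v)$ is admissible for $[1,n]^2$ by restriction. The average of these $n^2$ weights is at most $W(R_j)/n^2$ at every site.

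Let $T(m,n)$ be the least admissible constant weight for $[1,m]\times[1,n]$. Since
$$\frac{\log11.05}{\log(20/17)}=\frac{2.40243\ldots}{0.162518\ldots}<14.8,$$
we have proved
$$T(n,n)\le Cn^{12.8}.\tag{3}$$

### Long rectangles

This step follows the averaging argument of [LS]. By Lemma 5, $\theta_*=\sup_n\theta_{n,n}<1$. In the rectangle defining $\theta_{kn,n}$, contract each of the columns $n,2n,\dots,(k-1)n$ to a vertex. This can only increase the correlation, and zero-field correlations multiply across cut vertices. Therefore $\theta_{kn,n}\le\theta_*^k$.

Let $m\ge3n$, $k=\lfloor\sqrt{m/(3n)}\rfloor$ and $a=\lceil m/3\rceil$. For $1\le i\le k$, define subsets of $[1,m]\times[1,n]$ by
$$A_i=\{x:x_1\le a+(i-1)kn\},\qquad B_i=\{x:x_1\ge a+ikn\}.$$
The complements of $A_i$ and $B_i$ each have at most $2m/3$ columns. A given site lies in both complements for at most one $i$. Gluing and then averaging over $i$ gives
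$$T(m,n)\le\frac{1+1/k}{1-\theta_*^k}\;T(\lfloor2m/3\rfloor,n).$$
Iterate until the length is less than $3n$. Number the steps $i=0,1,\dots$ backwards from the last one. Step $i$ has $k\ge\lfloor(3/2)^{i/2}\rfloor$, so the product of the prefactors is bounded by an absolute constant. Hence $T(m,n)\le C\,T(3n,3n)$. By (3) and restriction, (1) holds for every finite $\Lambda\subset\mathbb Z\times[1,n]$.

### The torus

We may assume $n$ is large. Let $A,B$ be two vertical circles at distance $\lfloor n/2\rfloor$. In each of the two cylinders between them, a winding dual circuit can be built from a bounded number of dual crossings of rectangles of bounded aspect ratio. By (RSW) and the FKG inequality for the FK model, both circuits exist with probability at least an absolute $c>0$. They disconnect $A$ from $B$, so $\theta(A,B)\le1-c$.

The complements of $A$ and $B$ are cylinders. Split each of them in the same way along two horizontal lines. By (Griffiths), the new value of $\theta$ is again at most $1-c$. The resulting pieces are $(n-1)\times(n-1)$ boxes, so gluing twice and using (3) proves (1).

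### Gap and mixing time

Let $T=Cn^{12.8}$ be the constant in (1). Taking $f=1+\varepsilon g$ and letting $\varepsilon\to0$ gives $\operatorname{Var}g\le T\mathcal E(g)$. So $\mathrm{gap}^{-1}\le T$.

Let $f_t$ be the density of the chain at time $t$ with respect to $\mu$. By Jensen's inequality and (1),
$$\frac{d}{dt}\operatorname{Ent}f_t=-\sum_x\mu\big[\operatorname{Cov}_x(f_t,\log f_t)\big]\le-\sum_x\mu(\operatorname{Ent}_xf_t)\le-\frac{\operatorname{Ent}f_t}{T}.\tag{4}$$

It remains to bound the initial entropy independently of $h$. Let $\pi$ be the product measure with $\pi_x(s)\propto e^{h_xs}$. Then $\mu\ge e^{-4\beta_c|\Lambda|}\pi$. Whatever the past, an update at $x$ produces the value $s$ with probability at most $e^{8\beta_c}\pi_x(s)$.

By time $\log(10|\Lambda|)$, every site has been updated with probability at least $9/10$. Condition on this event and consider the last update at each site. The conditional law is at most $e^{8\beta_c|\Lambda|}\pi$, so its entropy relative to $\mu$ is at most $12\beta_c|\Lambda|$. By (4) and Pinsker's inequality, this law is within $1/10$ of $\mu$ in total variation after a further time $O(T\log(2|\Lambda|))$. This completes the proof of Theorem 1. ∎

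## 5. Proof of Theorem 2

Of the results in Section 2, this section uses only (FKG). Extend each $\sigma\in\{\pm1\}^\Lambda$ to $\mathbb Z^2$ by $\tau$. Let $\sigma^x$ be $\sigma$ with the spin at $x$ flipped, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. Write
$$\nabla_xf(\sigma)=f(\sigma^x)-f(\sigma),\qquad\mathcal D(f)=\sum_{x\in\Lambda}\|\nabla_xf\|^2 .$$
Since $\operatorname{Var}_xf=(\nabla_xf)^2/\big(4\cosh^2(\beta\sum_{y\sim x}\sigma_y)\big)$, we have
$$\mathcal D(f)\le4e^{8\beta}\mathcal E(f).\tag{5}$$

### The north-east generator

For $x\in\mathbb Z^2$ put $u_x=\sigma_{x+e_1}+\sigma_{x+e_2}$, so that $u_{x-d}=\sigma_{x-e_1}+\sigma_{x-e_2}$. Define
$$c_x=e^{-2\beta\sigma_xu_x},\qquad \tilde c_x=e^{-2\beta\sigma_xu_{x-d}},$$
$$G=\sum_{x\in\Lambda}c_x\nabla_x,\qquad \tilde G=\sum_{x\in\Lambda}\tilde c_x\nabla_x,\qquad V=\sum_{x\in\Lambda}(\tilde c_x-c_x).$$
All these rates lie in $[e^{-4\beta},e^{4\beta}]$.

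**Lemma 6.** For all functions $f,g$,
$$\mu(f\,Gg)=\mu(g\,\tilde Gf)+\mu(Vfg).\tag{6}$$
In particular $\mu(Gg)=\mu(Vg)$ and $\mu(V)=0$. If $\tau$ is diagonally monotone, then $V$ is increasing.

*Proof.* For $x\in\Lambda$ we have $\mu(\sigma^x)/\mu(\sigma)=c_x(\sigma)\tilde c_x(\sigma)$ and $c_x(\sigma^x)=1/c_x(\sigma)$. Hence $\mu(\sigma^x)c_x(\sigma^x)=\mu(\sigma)\tilde c_x(\sigma)$. The change of variables $\sigma\mapsto\sigma^x$ gives
$$\mu(f\,c_x\nabla_xg)=\mu(g\,\tilde c_x\nabla_xf)+\mu\big((\tilde c_x-c_x)fg\big).$$
Summing over $x\in\Lambda$ proves (6). The two special cases follow by taking $f=1$, and then $g=1$.

For the last claim, write $\equiv$ for equality up to an additive constant. In sums over $\mathbb Z^2$ we discard all terms that do not depend on $\sigma_\Lambda$, which leaves finitely many. With $a=\cosh2\beta$ and $b=\sinh2\beta$,
$$c_x=a^2-ab\,(\sigma_x\sigma_{x+e_1}+\sigma_x\sigma_{x+e_2})+b^2\sigma_{x+e_1}\sigma_{x+e_2},$$
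$$\tilde c_x=a^2-ab\,(\sigma_x\sigma_{x-e_1}+\sigma_x\sigma_{x-e_2})+b^2\sigma_{x-e_1}\sigma_{x-e_2}.$$
As $x$ ranges over $\mathbb Z^2$, every nearest-neighbour pair and every antidiagonal pair occurs exactly once in each line. So $\sum_{x\in\mathbb Z^2}c_x\equiv\sum_{x\in\mathbb Z^2}\tilde c_x$. Using $\tau=0$ on $\Lambda$, and shifting the index of $\tilde c$ by $d$, we get
$$V\equiv\sum_{x\notin\Lambda}(c_x-\tilde c_x)\equiv\sum_{x\in\mathbb Z^2}\Big(e^{-2\beta\tau_xu_x}-e^{-2\beta\tau_{x+d}u_x}\Big).$$
A summand vanishes if $\tau_x=\tau_{x+d}$. Otherwise monotonicity forces $\tau_x\le0\le\tau_{x+d}$, and the summand is increasing in $u_x$. ∎

### Gradients of conditional expectations

Call $U\subset\Lambda$ an *upper set* if $x\in U$ and $x+e_i\in\Lambda$ imply $x+e_i\in U$, for $i=1,2$.

**Lemma 7.** Let $f\ge0$ be increasing, let $U$ be an upper set, and let $F=\mu(f\mid\sigma_U)$. Then
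$$\mathcal D(F)\le2M,\qquad\text{where }M=e^{8\beta}\,\|f\|\sqrt{|\Lambda|\,\mathcal D(f)} .$$

*Proof.* For $x\notin U$ we have $\nabla_xF=0$. For $x\in U$, the rate $c_x$ depends only on $\sigma_U$. Thus $GF$ is a function of $\sigma_U$, and $\mu(F\,GF)=\mu(f\,GF)$. Now use the identity $\sum_xc_x(\nabla_xF)^2=G(F^2)-2F\,GF$ together with Lemma 6:
$$\sum_x\mu\big(c_x(\nabla_xF)^2\big)=\mu(VF^2)-2\mu(VfF)-2\mu(F\,\tilde Gf).\tag{7}$$

Both $V$ and $f$ are increasing, so the conditional FKG inequality gives $\mu(Vf\mid\sigma_U)\ge\mu(V\mid\sigma_U)\,F$. Multiplying by $F\ge0$ and taking expectations gives $\mu(VfF)\ge\mu(VF^2)$. Also $F^2$ is increasing and $\mu(V)=0$, so $\mu(VF^2)\ge0$. The first two terms on the right of (7) therefore have a nonpositive sum. By Cauchy–Schwarz,
$$e^{-4\beta}\mathcal D(F)\le2\|F\|\,\|\tilde Gf\|\le2\|f\|\,e^{4\beta}\sqrt{|\Lambda|\,\mathcal D(f)} .\qquad∎$$

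**Lemma 8.** If $f\ge0$ is increasing or decreasing, then $\operatorname{Var}f\le6n\cdot M/2=3nM$.

*Proof.* First let $f$ be increasing. Write $F_U=\mu(f\mid\sigma_U)$ and $v(U)=\|F_U\|^2$. Call a site $x$ of an upper set $U$ a *corner* if $x-e_1,x-e_2\notin U$. Every nonempty upper set has a corner, and removing a corner leaves an upper set.

The function $F_{U\setminus x}$ is the orthogonal projection of $F_U$ onto functions of $\sigma_{U\setminus x}$. Another such function is $F_U+\frac12\nabla_xF_U$. Hence
$$v(U)-v(U\setminus x)=\|F_U-F_{U\setminus x}\|^2\le\tfrac14\|\nabla_xF_U\|^2 .$$
By Lemma 7, every upper set satisfies
$$\sum_{x\text{ corner of }U}\big(v(U)-v(U\setminus x)\big)\le M/2.\tag{8}$$

Run the Markov chain on upper sets that starts at $\Lambda$ and removes each corner at rate one. Let $\zeta$ be the time at which it reaches $\varnothing$. By Dynkin's formula and (8),
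$$\operatorname{Var}f=v(\Lambda)-v(\varnothing)\le\tfrac12M\,\mathbb E\zeta .$$

To bound $\mathbb E\zeta$, give the sites of $[1,n]^2$ independent mean-one exponential variables $\xi_x$. Realize the chain by removing $x$ a time $\xi_x$ after it becomes a corner. Then $\zeta$ is the largest sum of the $\xi_x$ along an up-right path in $\Lambda$. This is at most the largest sum along an up-right path from $(1,1)$ to $(n,n)$.

There are at most $4^n$ such paths, each with fewer than $2n$ sites, and $\mathbb Ee^{\xi_x/2}=2$. So $\mathbb Ee^{\zeta/2}\le16^n$. Jensen's inequality gives $\mathbb E\zeta\le8n\log2<6n$, which proves the lemma for increasing $f$.

For decreasing $f$, apply the transformation
$$\sigma'_x=-\sigma_{(n+1)d-x},\qquad\tau'_x=-\tau_{(n+1)d-x}.$$
It reverses the order on configurations. The function $\tau'$ is again diagonally monotone, and its domain lies in $[1,n]^2$. So the increasing case applies. ∎

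### Conclusion

We use the standard fact that the gap has an increasing eigenfunction. To see it, note that increasing functions span $L^2(\mu)$. So some increasing $g_0$ has a nonzero projection $g$ on the eigenspace of the gap. The heat-bath semigroup $(P_t)$ preserves increasing functions, and therefore
$$g=\lim_{t\to\infty}e^{t\cdot\mathrm{gap}}\big(P_tg_0-\mu(g_0)\big)$$
is increasing.

Let $m$ be a median of $g$, and let $f_\pm=\max\{\pm(g-m),0\}$. Each $f_\pm$ is nonnegative and monotone. It vanishes with probability at least $1/2$, so $\|f_\pm\|^2\le2\operatorname{Var}f_\pm$ by Cauchy–Schwarz. Lemma 8 then gives
$$\|f_\pm\|^2\le6n\,e^{8\beta}\|f_\pm\|\sqrt{|\Lambda|\,\mathcal D(f_\pm)},$$
that is, $\|f_\pm\|^2\le36\,e^{16\beta}n^2|\Lambda|\,\mathcal D(f_\pm)$.

Finally, $\mathcal D(f_+)+\mathcal D(f_-)\le\mathcal D(g)$. Together with (5), this gives
$$\operatorname{Var}g\le\|f_+\|^2+\|f_-\|^2\le144\,e^{24\beta}n^2|\Lambda|\,\mathcal E(g).$$
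Since $\mathcal E(g)=\mathrm{gap}\cdot\operatorname{Var}g$, Theorem 2 follows. ∎
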